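\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alt}{\mathrm{alt}}
\newcommand{\dalt}{\mathrm{dalt}}

\begin{document}

\title{Torus knots with small dealternating number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the known upper bound for the dealternating number of certain closed positive braids.
From this we compute the dealternating numbers of the $(4,5)$-, $(4,7)$- and $(5,6)$-torus knots,
which settles the first two open cases of a question of Feller, Pohlmann and Zentner.
We also classify the torus knots with dealternating number two or three.
\end{abstract}

\maketitle

\section{Introduction}
All knots and links in this paper lie in $S^3$.
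Following Adams et al.~\cite{adams}, we call a diagram \textit{$n$-almost alternating}
when it becomes alternating after $n$ of its crossings are changed.
The \textit{dealternating number} $\dalt(L)$ is the least $n$ for which a link $L$ has such a diagram.
Kawauchi's \textit{alternation number} $\alt(L)$~\cite{kawauchi} is the least number of crossing changes
that turn some diagram of $L$ into a diagram, alternating or not, of an alternating link.
Thus $\alt(L)\leq\dalt(L)$. Both numbers are unchanged under taking the mirror image.

Let $T_{p,q}$ be the $(p,q)$-torus knot.
Adams et al.\ conjectured that, up to mirror image, $T_{3,4}$ and $T_{3,5}$ are the only torus knots
with dealternating number one, and Abe proved this~\cite{abe}.
Abe and Kishimoto computed the dealternating numbers of all torus knots of braid index three~\cite{ak}.

Feller, Pohlmann and Zentner proved that $\alt(T_{4,2n+1})=n$,
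and asked whether $\dalt(T_{4,2n+1})=n$ as well~\cite{fpz}.
They pointed out that their construction cannot give this for $n\geq 2$.
The best known estimates are
\[
n\leq \dalt(T_{4,2n+1})\leq n+1 \qquad\text{and}\qquad 4\leq\dalt(T_{5,6})\leq 5.
\]
The first is due to Baader, Feller, Lewark and Zentner~\cite{bflz},
and both were obtained by Jin, Lowrance, Polston and Zheng~\cite{jlpz},
who also showed that the Turaev genus takes the smaller value in each case.
To our knowledge, the dealternating number has not been determined for any torus knot of braid index at least four.

In this paper, we find a local move on Tait graphs that saves one crossing change (Lemma~\ref{lem:wheel}).
It gives a better upper bound for certain closed positive braids (Theorem~\ref{thm:upper}),
which is sharp in the following cases.
Let $T_{p,q}(s)$ be the closure of the $p$-braid $(\sigma_1\sigma_2\cdots\sigma_{p-1})^q\sigma_1^{2s}$,
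so that $T_{p,q}(0)=T_{p,q}$.
\vspace{2mm}\\
{\bf Theorem~\ref{thm:values}.~}
For every integer $s\geq 0$, we have
\[
\dalt(T_{4,5}(s))=2,\qquad \dalt(T_{4,7}(s))=3,\qquad \dalt(T_{6,5}(s))=4,
\]
and the alternation numbers of these knots take the same values.
\vspace{2mm}

This answers the question of Feller, Pohlmann and Zentner affirmatively for $n=2$ and $n=3$.
We do not settle it for $n\geq 4$.
These two cases are enough to extend Abe's classification to the next two values of the dealternating number.
\vspace{2mm}\\
{\bf Theorem~\ref{thm:list}.~}
Up to mirror image, the torus knots with dealternating number two are $T_{3,7}$, $T_{3,8}$ and $T_{4,5}$,
and those with dealternating number three are $T_{3,10}$, $T_{3,11}$ and $T_{4,7}$.
\vspace{2mm}

The plan of the paper is as follows.
In Section~\ref{sec:move}, we review weighted Tait graphs and establish the local move.
In Section~\ref{sec:upper}, we apply it to closed positive braids.
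In Section~\ref{sec:values}, we find suitable braid words and prove Theorem~\ref{thm:values}.
In Section~\ref{sec:list}, we deduce the classification.

\section{A local move on a weighted Tait graph}\label{sec:move}

In this section, we reduce the number of negative edges in a Tait graph without changing the link.
We use Conway's fractions for rational tangles~\cite{conway}
and the correspondence between diagrams and electrical networks described by Goldman and Kauffman~\cite{gk}.

A \textit{weighted Tait graph} is a connected graph $G$ in $S^2$ with a nonzero rational weight on each edge.
We obtain a link $L(G)$ from the medial graph of $G$ by placing, on each edge of weight $t$,
the rational tangle with fraction $t$.
Fractions are read as conductances. An edge of weight $\pm1$ is a single crossing.
Two edges of weight $1$ form an edge of weight $2$ if they are in parallel,
and an edge of weight $1/2$ if they are in series.
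If every weight is $1$, the diagram is alternating.
Replacing a weight $-1$ by $1$ is a crossing change.
We call an edge \textit{negative} if its weight is negative.

The following classical moves, and their inverses, do not change $L(G)$. Here $\varepsilon=\pm1$.
\begin{itemize}
\item[(P)] Replace two edges of weights $\varepsilon$ and $t$ that bound a bigon face
by one edge of weight $\varepsilon+t$. If $\varepsilon+t=0$, remove both edges.
\item[(S)] Replace two edges of weights $\varepsilon$ and $t\neq-\varepsilon$ that meet at a vertex of degree two
by one edge of weight $(\varepsilon+t^{-1})^{-1}$.
\item[(Y)] Replace a vertex of degree three, joined to $x,y,z$ by edges of weights $1,-1,t$,
by a triangular face whose edges $xz,yz,xy$ have weights $1,-1,-1/t$.
\end{itemize}
The moves (P) and (S) absorb a crossing into an adjacent rational tangle.
In (Y), the edges of weights $1$ and $-1$ give an arc that passes over both, or under both,
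of two adjacent ends of the tangle $t$.
We slide this arc across the tangle to the other two ends.
The two crossings keep their weights.
The tangle now connects its other pair of opposite regions, so its fraction is read as $-1/t$.
For $t=\pm1$ this is the third Reidemeister move.

Abe and Kishimoto observed that a twist region of the wrong sign costs only one crossing change~\cite[Lemma~2.1]{ak}.
Their appendix with Jong treats rational tangles.
In terms of graphs, their argument gives the next lemma.

\begin{lemma}[cf.~\cite{ak}]\label{lem:count}
If a weighted Tait graph $G$ has $m$ negative edges, then
\[
\dalt(L(G))\leq m.
\]
\end{lemma}

\begin{proof}
Consider an edge of weight $t<0$.
If $-1<t<0$, we use (P) to split it into parallel edges of weights $-1$ and $t+1$.
If $t<-1$, we use (S) to split it into edges in series of weights $-1$ and $(1+t^{-1})^{-1}$.
In both cases the second weight is positive.
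By (P), (S) and the Euclidean algorithm, we expand every edge of positive weight into edges of weight $1$.
The resulting graph has $m$ edges of weight $-1$, and all its other edges have weight $1$.
Changing these $m$ crossings gives an alternating diagram.
\end{proof}

The next lemma shortens a path of negative edges at no cost.

\begin{lemma}\label{lem:path}
Let $x,y,z$ be distinct vertices of $G$, and let $xy$ and $yz$ be edges of weight $-1$
that are consecutive on the boundary of a face $f$.
Without changing $L(G)$, we can replace these two edges by
\begin{enumerate}
\item a new vertex joined to $x,y,z$ by edges of weights $1,-1,1$, and
\item an edge $xz$ of weight $-1$, which takes their place on the boundary of $f$.
\end{enumerate}
In particular, the number of negative edges is unchanged.
\end{lemma}

\begin{proof}
By the inverse of (P), we insert in $f$ two parallel edges from $x$ to $z$ of weights $1$ and $-1$,
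with the edge of weight $1$ nearer to $y$.
This creates a triangular face whose edges $xz,yz,xy$ have weights $1,-1,-1$.
We apply the inverse of (Y) to this face, with $t=1$.
\end{proof}

The saving comes from the following lemma.

\begin{lemma}\label{lem:wheel}
Let $v$ be a vertex of degree three in $G$, joined to distinct vertices $x,y,z$ by edges of weights $k,l,1$,
where $k,l>0$.
Suppose that the three faces at $v$ are triangles, and that their edges $xy,yz,zx$ have weight $-1$.
Without changing $L(G)$, we can replace $v$ and these six edges by
\begin{enumerate}
\item a new vertex joined to $x,y,z$ by edges of weights $l+1,\ k+1,\ -1$, and
\item an edge $xy$ of weight $-2$.
\end{enumerate}
In particular, the number of negative edges decreases by one.
\end{lemma}

\begin{proof}
All moves take place in the disk that is bounded by the triangle $xyz$ and contains $v$.

\smallskip\noindent
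{\bf Step 1.}
The edges $vz,yz,vy$ have weights $1,-1,l$ and bound a face.
By the inverse of (Y), we replace them by a vertex $u$ joined to $v,y,z$ by edges of weights $1,-1,-1/l$.
Now $v$ has degree two, and (S) replaces its two edges by an edge $ux$ of weight $k/(k+1)$.
We are left with the quadrilateral $xyuz$ and its diagonal $ux$:
\[
\begin{array}{c|ccccc}
\text{edge} & xy & yu & uz & zx & ux\\ \hline
\text{weight} & -1 & -1 & -1/l & -1 & k/(k+1)
\end{array}
\]

\smallskip\noindent
{\bf Step 2.}
By the inverse of (P), we split $ux$ into an edge of weight $1$ on the side of $z$
and an edge of weight $-1/(k+1)$ on the side of $y$.
The first of these bounds a face together with $zx$ and $uz$, and the three weights are $1,-1,-1/l$.
By the inverse of (Y), we replace these three edges by a vertex $w$
joined to $u,z,x$ by edges of weights $1,-1,l$.
The edges are now as follows, and the triangles $uxy$ and $uxw$ bound faces:
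\[
\begin{array}{c|cccccc}
\text{edge} & xy & yu & ux & wu & wz & wx\\ \hline
\text{weight} & -1 & -1 & -1/(k+1) & 1 & -1 & l
\end{array}
\]

\smallskip\noindent
{\bf Step 3.}
The vertex $u$ has degree three, and it is joined to $w,y,x$ by edges of weights $1,-1,-1/(k+1)$.
By (Y), we replace it by edges $wx,yx,wy$ of weights $1,-1,k+1$.
The new edges $wx$ and $yx$ bound bigons with the old ones.
Applying (P) twice, we obtain
\[
\begin{array}{c|cccc}
\text{edge} & wx & wy & wz & xy\\ \hline
\text{weight} & l+1 & k+1 & -1 & -2
\end{array}
\]
as required.
\end{proof}

\section{An upper bound for a closed positive braid}\label{sec:upper}

In this section, we apply Lemma~\ref{lem:wheel} to the Tait graph of a closed braid.
Let $n\geq 4$, and let
\[
\beta=\sigma_{i_1}^{a_1}\sigma_{i_2}^{a_2}\cdots\sigma_{i_r}^{a_r}
\qquad (a_j>0,\ i_j\neq i_{j+1})
\]
be a positive $n$-braid word in which every generator occurs.
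We write $\widehat{\beta}$ for its closure, and $e(\beta)$ for the number of indices $j$ such that $i_j$ is even.
The bound of~\cite[Lemma~2.1]{ak} gives $\dalt(\widehat{\beta})\leq e(\beta)$.

We say that $\beta$ satisfies condition (L) if deleting all letters other than $\sigma_1$ and $\sigma_2$
leaves a cyclic permutation of a word
\[
\sigma_1^{k}\sigma_2^{a}\,\sigma_1^{l}\sigma_2^{b}\,\sigma_1\sigma_2^{c}
\qquad (k,l,a,b,c\in\mathbb{Z}_{>0}).
\]
We say that $\beta$ satisfies condition (R) if the word obtained by replacing each $\sigma_i$ by $\sigma_{n-i}$
satisfies (L).

\begin{theorem}\label{thm:upper}
Let $\beta$ be as above.
\begin{enumerate}
\item If $\beta$ satisfies {\rm (L)}, then $\dalt(\widehat{\beta})\leq e(\beta)-1$.
\item If $n$ is even, $n\geq 6$, and $\beta$ satisfies both {\rm (L)} and {\rm (R)}, then
$\dalt(\widehat{\beta})\leq e(\beta)-2$.
\end{enumerate}
\end{theorem}

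\begin{proof}
(1) The regions of the closed braid diagram lie in columns $0,1,\dots,n$,
where column $i$ contains the crossings $\sigma_i$ for $1\leq i\leq n-1$.
Each of the columns $0$ and $n$ is a single region.
Take the Tait graph whose vertices are the regions in the even columns.
We choose the sign convention so that a letter $\sigma_i$ with $i$ odd gives an edge of weight $1$.
This edge joins column $i-1$ to column $i+1$.
A letter $\sigma_i$ with $i$ even then gives an edge of weight $-1$ between consecutive regions of column $i$.
By (S), a syllable $\sigma_{i_j}^{a_j}$ with $i_j$ even becomes a single edge of weight $-1/a_j$.
We obtain a weighted Tait graph for $\widehat{\beta}$ with $e(\beta)$ negative edges.

The edges coming from $\sigma_2$ form a cycle $C$.
It bounds a disk whose interior meets the graph only in the vertex $v$ of column $0$
and the edges coming from $\sigma_1$.
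Two letters $\sigma_1$ with no $\sigma_2$ between them give parallel edges, which we merge by (P).
By (L), the vertex $v$ now has degree three,
and it is joined to distinct vertices $x,y,z$ of $C$ by edges of weights $k,l,1$.

If an edge of $C$ has weight $-1/a_j$ with $a_j\geq 2$, we split it into two parallel edges,
one of weight $-1$ on the side of $v$ and one of weight $1-1/a_j>0$.
This does not change the number of negative edges.
Hence we may assume that every edge of $C$ has weight $-1$.

Each of the three faces at $v$ is bounded by two edges at $v$ and an arc of $C$.
As long as one of these arcs has more than one edge, we shorten it by Lemma~\ref{lem:path}.
The shortened arc again consists of edges of weight $-1$, and the number of negative edges stays the same.
When all three faces are triangles, we apply Lemma~\ref{lem:wheel}.
The resulting graph has $e(\beta)-1$ negative edges, and Lemma~\ref{lem:count} gives the inequality.

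(2) Since $n$ is even, column $n$ is also a vertex of the Tait graph.
The edges coming from $\sigma_{n-2}$ form a cycle of negative edges that bounds a disk around this vertex.
Since $n\geq 6$, this disk is disjoint from the disk bounded by $C$.
We can therefore carry out the moves of (1) for both disks independently.
This leaves $e(\beta)-2$ negative edges, and we apply Lemma~\ref{lem:count}.
\end{proof}

\section{The dealternating numbers of $T_{4,5}$, $T_{4,7}$ and $T_{5,6}$}\label{sec:values}

In this section, we show that Theorem~\ref{thm:upper} is sharp for three families of knots.
Recall that $T_{6,5}=T_{5,6}$.

\begin{theorem}\label{thm:values}
For every integer $s\geq 0$, we have
\[
\dalt(T_{4,5}(s))=2,\qquad \dalt(T_{4,7}(s))=3,\qquad \dalt(T_{6,5}(s))=4,
\]
and the alternation numbers of these knots take the same values.
\end{theorem}

The lower bounds come from two concordance invariants.
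Let $\tau(K)$ be the invariant of Ozsv\'ath and Szab\'o~\cite{os},
and let $\upsilon(K)=\Upsilon_K(1)$ be that of Ozsv\'ath, Stipsicz and Szab\'o~\cite{oss}. Put
\[
h(K)=\tau(K)+\upsilon(K).
\]
Following the method of Abe~\cite{abe}, Feller, Pohlmann and Zentner obtained the next bound.

\begin{lemma}[{\cite[Corollary~3]{fpz}}]\label{lem:lower}
For every knot $K$, we have $|h(K)|\leq\alt(K)$.
\end{lemma}

We need the following known properties of $\tau$ and $\upsilon$.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item {\rm (\cite{livingston})} If a knot $K$ is the closure of a positive $n$-braid with $c$ crossings,
then $\tau(K)=(c-n+1)/2$.
\item {\rm (\cite{oss})} If $K_-$ is obtained from $K_+$ by changing a positive crossing to a negative one,
then $\upsilon(K_-)-1\leq\upsilon(K_+)\leq\upsilon(K_-)$.
\item {\rm (\cite{oss}, \cite[Proposition~2.2]{fk})} For coprime integers $0<p<q$, we have
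\[
\upsilon(T_{p,q})=\upsilon(T_{p,q-p})+\upsilon(T_{p,p+1})
\quad\text{and}\quad
\upsilon(T_{p,p+1})=-\lfloor p^2/4\rfloor .
\]
\end{enumerate}
\end{lemma}

By (1) and (3), for coprime integers $0<p<q$ we have
\begin{equation}\label{eq:recursion}
h(T_{p,q})=h(T_{p,q-p})+\left\lfloor \frac{(p-1)^2}{4}\right\rfloor .
\end{equation}
Also, $h$ vanishes on the unknot.

Next we find braid words to which Theorem~\ref{thm:upper} applies.
We write $\sim$ for conjugacy of braids.

\begin{lemma}\label{lem:four}
For $m=1,2$ and $s\geq 0$, the knot $T_{4,2m+3}(s)$ is the closure of
\[
\beta_{m,s}=\sigma_1\sigma_2\,\sigma_1^2\sigma_3^2\sigma_2\,\sigma_1^2\sigma_3^{2m+2s+1}\sigma_2\,
(\sigma_3^2\sigma_2^2)^{m-1}\sigma_3^2 .
\]
\end{lemma}

\begin{proof}
Put
\[
\delta=\sigma_1\sigma_2\sigma_3,\qquad \bar\delta=\sigma_3\sigma_2\sigma_1,\qquad
E=\sigma_2\sigma_3^2\sigma_2,\qquad Z=(\sigma_2\sigma_3)^3=\sigma_3^2E .
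\]
The braid $Z$ commutes with $\sigma_2$ and $\sigma_3$, so $E$ commutes with $\sigma_3$.
The central full twist on four strands is $\delta^4=\bar\delta^{\,4}=Z\delta\bar\delta$,
where $\delta\bar\delta=\sigma_1E\sigma_1$.
In particular $\bar\delta^{\,3}=Z\delta$, and hence
\[
\delta^5=Z\,\sigma_1E\sigma_1\,\delta,\qquad
\bar\delta^{\,7}=Z^2\,\sigma_1E\sigma_1\,\delta .
\]
Conjugation by $\delta^2$ takes $\delta^5\sigma_1^{2s}$ to $\delta^5\sigma_3^{2s}$.
Conjugation by the half twist takes $\delta^7\sigma_1^{2s}$ to $\bar\delta^{\,7}\sigma_3^{2s}$.
Thus, for $m=1,2$, the knot $T_{4,2m+3}(s)$ is the closure of
\begin{align*}
Z^m\sigma_1E\sigma_1^2\sigma_2\sigma_3^{2s+1}
&\sim \sigma_1E\sigma_1^2\,Z^m\sigma_2\sigma_3^{2s+1}\\
&= \sigma_1E\sigma_1^2\,\sigma_3^{2m}\sigma_2(\sigma_3^2\sigma_2^2)^m\sigma_3^{2s+1}\\
&\sim \sigma_1E\sigma_1^2\,\sigma_3^{2m+2s+1}\sigma_2(\sigma_3^2\sigma_2^2)^m\\
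&\sim \sigma_2^2\sigma_1\sigma_2\,\sigma_3^2\sigma_2\,\sigma_1^2\sigma_3^{2m+2s+1}\sigma_2
(\sigma_3^2\sigma_2^2)^{m-1}\sigma_3^2 .
\end{align*}
In the third line we moved $\sigma_3^{2s+1}$ to the front and commuted it with $\sigma_1$ and $E$.
Since $\sigma_2^2\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1^2$, the last braid equals $\beta_{m,s}$.
\end{proof}

On six strands we use a word found by Baader, Feller, Lewark and Zentner.

\begin{lemma}[{\cite[Section~3]{bflz}}]\label{lem:six}
Put $\delta=\sigma_1\sigma_2\sigma_3\sigma_4\sigma_5$ and
$W=\sigma_1\sigma_3\sigma_2\sigma_3^2\sigma_4\sigma_3\sigma_5$.
In the $6$-braid group we have $\delta^3=\sigma_1\sigma_3\,\delta W$, and consequently
\[
\delta^5=\sigma_3\sigma_5\,\delta^3W=\sigma_1\sigma_3^2\sigma_5\,\delta W^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
We begin with the upper bounds.
The word $\beta_{m,s}$ of Lemma~\ref{lem:four} has $e(\beta_{m,s})=m+2$.
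Deleting the letters $\sigma_3$ from it leaves
\[
\sigma_1\sigma_2\,\sigma_1^2\sigma_2\,\sigma_1^2\sigma_2^{2m-1},
\]
so it satisfies (L). By Theorem~\ref{thm:upper}\,(1), we have
\[
\dalt(T_{4,5}(s))\leq 2,\qquad \dalt(T_{4,7}(s))\leq 3.
\]
By Lemma~\ref{lem:six}, the knot $T_{6,5}(s)$ is the closure of
$\beta=\sigma_1^{2s+1}\sigma_3^2\sigma_5\,\delta W^2$, and $e(\beta)=6$.
Keeping only the letters $\sigma_1,\sigma_2$, or only the letters $\sigma_4,\sigma_5$, we obtain
\[
\sigma_1^{2s+2}\sigma_2\sigma_1\sigma_2\sigma_1\sigma_2
\qquad\text{and}\qquad
\sigma_5\sigma_4\sigma_5\sigma_4\sigma_5\sigma_4\sigma_5 ,
\]
respectively. Hence $\beta$ satisfies (L) and (R). By Theorem~\ref{thm:upper}\,(2), we have
\[
\dalt(T_{6,5}(s))\leq 4.
\]

We turn to the lower bounds.
By \eqref{eq:recursion}, we have $h(T_{4,5})=2$, $h(T_{4,7})=3$ and $h(T_{5,6})=4$.
The knot $T_{p,q}(s)$ is obtained from $T_{p,q}(s+1)$ by changing one positive crossing.
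By Lemma~\ref{lem:known}, passing from $s$ to $s+1$ raises $\tau$ by one and lowers $\upsilon$ by at most one.
Hence $h(T_{p,q}(s))\geq h(T_{p,q})$, and Lemma~\ref{lem:lower} gives
\[
\alt(T_{4,5}(s))\geq 2,\qquad \alt(T_{4,7}(s))\geq 3,\qquad \alt(T_{6,5}(s))\geq 4.
\]
Since $\alt\leq\dalt$, the theorem follows.
\end{proof}

\begin{remark}
For $T_{4,5}$, the proof followed by one move (S) gives a particularly simple weighted Tait graph.
It is the complete graph on four vertices, in which two disjoint edges have weight $-2$
and the other four edges have weights $2,3,3,3$.
\end{remark}

\section{On torus knots with dealternating number at most three}\label{sec:list}

In this section, we combine Theorem~\ref{thm:values} with the known results for braid index three and four.

\begin{lemma}\label{lem:earlier}
Let $n$ be a positive integer.
\begin{enumerate}
\item {\rm (\cite{ak})} For $i=1,2$, we have $\dalt(T_{3,3n+i})=n$.
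\item {\rm (\cite{fpz})} For $i=1,2$, we have $\alt(T_{3,3n+i})=\alt(T_{4,2n+1})=n$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:list}
Up to mirror image, the torus knots with dealternating number two are $T_{3,7}$, $T_{3,8}$ and $T_{4,5}$,
and those with dealternating number three are $T_{3,10}$, $T_{3,11}$ and $T_{4,7}$.
\end{theorem}

\begin{proof}
It is enough to consider $T_{p,q}$ with $2\leq p<q$.
If $p=2$, the knot is alternating.
The case $p=3$ is Lemma~\ref{lem:earlier}\,(1).
If $p=4$ and $q\geq 9$, then $\dalt(T_{p,q})\geq\alt(T_{p,q})\geq 4$ by Lemma~\ref{lem:earlier}\,(2).
The knots $T_{4,5}$ and $T_{4,7}$ are covered by Theorem~\ref{thm:values}.

Finally, let $p\geq 5$.
Induction on \eqref{eq:recursion} shows that $h$ is nonnegative on positive torus knots.
Applying \eqref{eq:recursion} once more, together with Lemma~\ref{lem:lower}, we obtain
\[
\dalt(T_{p,q})\geq\alt(T_{p,q})\geq h(T_{p,q})\geq\left\lfloor \frac{(p-1)^2}{4}\right\rfloor\geq 4 .
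\qedhere
\]
\end{proof}

In this proof, every knot with $p\geq 4$ other than $T_{4,5}$ and $T_{4,7}$ was excluded by its alternation number.
Together with Lemma~\ref{lem:earlier} and Theorem~\ref{thm:values}, this gives the following.

\begin{corollary}
If $K$ is a torus knot with $\alt(K)\leq 3$, then $\dalt(K)=\alt(K)$.
\end{corollary}

\begin{remark}
To obtain $\dalt(T_{4,2n+1})=n$ from Theorem~\ref{thm:upper}\,(1),
one needs a positive word $\beta$ for this knot that satisfies (L) and has $e(\beta)=n+1$.
We know no such word for $n\geq 4$.
The first case left open is whether $\dalt(T_{4,9})$ is $4$ or $5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abe} T.~Abe,
\textit{An estimation of the alternation number of a torus knot},
J. Knot Theory Ramifications \textbf{18} (2009), 363--379.

\bibitem{ak} T.~Abe and K.~Kishimoto,
\textit{The dealternating number and the alternation number of a closed 3-braid},
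J. Knot Theory Ramifications \textbf{19} (2010), 1157--1181; arXiv:0808.0573.

\bibitem{adams} C.~Adams, J.~Brock, J.~Bugbee, T.~Comar, K.~Faigin, A.~Huston, A.~Joseph and D.~Pesikoff,
\textit{Almost alternating links},
Topology Appl. \textbf{46} (1992), 151--165.

\bibitem{bflz} S.~Baader, P.~Feller, L.~Lewark and R.~Zentner,
\textit{Khovanov width and dealternation number of positive braid links},
Math. Res. Lett. \textbf{26} (2019), 627--641; arXiv:1610.04534.

\bibitem{conway} J.~H.~Conway,
\textit{An enumeration of knots and links, and some of their algebraic properties},
Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem{fk} P.~Feller and D.~Krcatovich,
\textit{On cobordisms between knots, braid index, and the Upsilon-invariant},
Math. Ann. \textbf{369} (2017), 301--329.

\bibitem{fpz} P.~Feller, S.~Pohlmann and R.~Zentner,
\textit{Alternating numbers of torus knots with small braid index},
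Indiana Univ. Math. J. \textbf{67} (2018), 645--655; arXiv:1508.05825.

\bibitem{gk} J.~R.~Goldman and L.~H.~Kauffman,
\textit{Knots, tangles, and electrical networks},
Adv. in Appl. Math. \textbf{14} (1993), 267--306.

\bibitem{jlpz} K.~Jin, A.~M.~Lowrance, E.~Polston and Y.~Zheng,
\textit{On the Turaev genus of torus knots},
J. Knot Theory Ramifications \textbf{26} (2017); arXiv:1703.02506.

\bibitem{kawauchi} A.~Kawauchi,
\textit{On alternation numbers of links},
Topology Appl. \textbf{157} (2010), 274--279.

\bibitem{livingston} C.~Livingston,
\textit{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant},
Geom. Topol. \textbf{8} (2004), 735--742.

\bibitem{oss} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o,
\textit{Concordance homomorphisms from knot Floer homology},
Adv. Math. \textbf{315} (2017), 366--426.

\bibitem{os} P.~Ozsv\'ath and Z.~Szab\'o,
\textit{Knot Floer homology and the four-ball genus},
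Geom. Topol. \textbf{7} (2003), 615--639.

\end{thebibliography}

\end{document}
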